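\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}

\def\T{{\mathsf{\Sigma}}}
\def\P{\mathsf{P}}
\def\Q{\mathsf{Q}}
\def\F{\mathsf{F}}
\def\G{\mathsf{G}}
\def\sK{\mathsf{K}}
\def\R{\mathsf{R}}
\def\X{\mathsf{X}}
\def\Y{\mathsf{Y}}
\def\C{\mathsf{C}}
\def\1{\mathbf{1}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\k{\Bbbk}
\def\l{\lambda}
\def\ep{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\Kom{\mathsf{Kom}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\title{Braid relations for Heisenberg complexes via intertwiners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

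\begin{abstract}
We give a short proof of the theorem of Cautis, Licata and Sussan that integrable 2-representations of a Heisenberg algebra carry categorical braid group actions. Writing their complex as a Koszul complex, we show that moving a creation functor past it applies a spherical twist to that functor. Invertibility and the braid relations both follow from this one formula.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A spherical functor $\P$ with right adjoint $\Q$ determines an autoequivalence, the cone of the counit $\P\Q \to \1$. The twists attached to a Dynkin configuration of such functors satisfy the braid relations \cite{ST,A}.

Cautis, Licata and Sussan \cite{CLS} extended this construction to 2-representations of the Heisenberg algebra of a simply laced Dynkin diagram $D$. Such a 2-representation has categories $\D(n)$ and, for each vertex $i$, a functor $\P_i: \D(n) \to \D(n+1)$ with right adjoint $\Q_i$. Symmetric groups act on the powers of these functors and cut out summands $\P_i^{(\l)}$ and $\Q_i^{(\l)}$. The cone above is replaced by a complex
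\begin{equation}\label{eq:intro}
\T_i \1_n = \Big[ \dots \to \bigoplus_{\l \vdash d} \P_i^{(\l)} \Q_i^{(\l^t)} \1_n \to \dots \to \P_i \Q_i \1_n \to \1_n \Big]
\end{equation}
whose differential is induced by the counit. (Our $\Q_i$ is the $\Q_i\la -1 \ra$ of \cite{CLS}, which absorbs the grading shifts.)

\subsection{Heisenberg actions and braid groups}

The purpose of this paper is to give a simpler proof of their main result \cite[Theorem 1.1]{CLS}.

\begin{Theorem}\label{thm:main}
In any integrable 2-representation the complexes $\T_i \1_n$ are invertible and satisfy the braid relations, up to homotopy. Hence $\sigma_i \mapsto \T_i \1_n$ defines a homomorphism $\Br(D) \to \Aut(\Kom(\D(n)))$ for every $n$.
\end{Theorem}

We regard the $d$th term of (\ref{eq:intro}) as the part of $\P_i^d\Q_i^d$ on which $S_d$ acts by the sign. Partitions then disappear from the argument. The one computation we need is an isomorphism of complexes
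\begin{equation}\label{eq:key}
(\tau_i \F)\, \T_i \cong \T_i\, \F
\end{equation}
which respects crossings. Here $\F$ is a complex of $\P_j$'s and $\tau_i$ is the ordinary spherical twist on such complexes. Since $\tau_i\P_i$ is a shift of $\P_i$ up to homotopy, (\ref{eq:key}) gives invertibility by induction on $n$. If $i$ and $j$ are adjacent then $\tau_j\tau_i\P_j$ is likewise a shift of $\P_i$. So $\T_j\T_i$ conjugates $\P_j$ to $\P_i$, and hence $\T_j$ to $\T_i$. This is the braid relation.

\subsection{Earlier work}

The proof in \cite{CLS} starts from the braid relations for complexes of bimodules over the zig-zag algebra \cite{KS,HK} and lifts them to wreath products. It identifies the lifted complexes with (\ref{eq:intro}) in the Fock space, using a dimension count and a uniqueness statement based on the spaces of maps between the $\P_i^{(\l)}\Q_i^{(\mu)}$. Finally it transfers the relations from the Fock space to other 2-representations. A second route, through vertex operators and Rickard complexes, is outlined in \cite[Section 8.3]{CLS} subject to conjectural formulas for divided powers. We know of no other proof. The argument below uses none of these steps and takes place inside the given 2-representation.

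Several of its ideas have precedents. Obtaining braid relations by conjugation is the method of Seidel and Thomas \cite{ST}, and Lemma \ref{lem:twist} is their computation. For Rickard complexes, commutation with the Chevalley functors plays a similar role in \cite{CR,CK}. Formula (\ref{eq:key}) was predicted, up to homotopy, in \cite[Section 8.2]{CLS}. Its closest proved relative concerns Khovanov's Heisenberg category, where Gonz\'alez \cite[Lemma 7.1]{Go} showed that the analogues of $\T\P$ and $\Q\T$ are contractible, as conjectured in \cite{CS}. Our form of the complex is modelled on the Koszul complex of an FI-module \cite{CEFN}, whose shift is described as a cone in \cite[Lemma 3]{Ga}. Creation functors which depend functorially on an object of a category are studied in \cite{GKL}. None of these results is used below.

\section{Preliminaries}

\subsection{Conventions}

The base field $\k$ has characteristic zero, and $D$ is a finite graph without loops or multiple edges. For distinct vertices we set $\la i,j \ra = -1$ if they are adjacent and $\la i,j \ra = 0$ if not. The group $\Br(D)$ has generators $\sigma_i$, with $\sigma_i\sigma_j\sigma_i = \sigma_j\sigma_i\sigma_j$ in the first case and $\sigma_i\sigma_j = \sigma_j\sigma_i$ in the second.

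Horizontal composition is written by juxtaposition and vertical composition by $\circ$. The symbols $\la 1 \ra$ and $[1]$ denote the internal and cohomological shifts. If $V$ is a finite dimensional graded vector space then $V \otimes \X$ is the corresponding sum of shifts of $\X$. Complexes of 1-morphisms are bounded for each source $n$. We write $\cong$ for isomorphism of complexes, $\simeq$ for homotopy equivalence and $\Hom$ for maps up to homotopy. The Koszul sign rule is in force, both for the cohomological degree and for the parity of dots.

\subsection{2-representations}

The Heisenberg 2-category $\H$ of $D$ is defined in \cite{CL1} and \cite[Section 3.2]{CL2}. Its 2-morphisms are planar diagrams built from dots, crossings, cups and caps, in which $\P_i$ is an upward strand and $\Q_i$ a downward one. Dots of degree one are odd and the other generators are even. Diagrams may be changed by isotopies which preserve the relative heights of odd dots. We denote the unit and counit by
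$$\eta: \1 \to \Q_i\P_i, \qquad \ep: \P_i\Q_i \to \1,$$
and the words cup and cap will refer to these. The oppositely oriented cups and caps show that the right adjoint of $\Q_i$ is a shift of $\P_i$. The relations we use are the following.

\begin{enumerate}
\item[(H1)] Let $W_{ij}$ be the graded space of dots $\P_i \to \P_j$, including the identity if $i=j$. Then $W_{ii}$ has a basis $1,x$ with $\deg x = 2$. If $\la i,j \ra = -1$ then $W_{ij}$ is spanned by a dot of degree one, and the composite of dots $\P_i \to \P_j \to \P_i$ is $\pm x$. If $\la i,j \ra = 0$ then $W_{ij}=0$. These spaces are closed under composition.
\item[(H2)] The crossings $s: \P_i\P_j \to \P_j\P_i$ satisfy the relations of the symmetric group, and dots slide through them.
\item[(H3)] The map
$$\P_j\Q_i \oplus (W_{ij} \otimes \1) \longrightarrow \Q_i\P_j$$
given by the sideways crossing and by $f \mapsto \Q_i f \circ \eta$ is an isomorphism.
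\end{enumerate}
In (H3), the defining relations for sideways double crossings, counterclockwise circles and left curls provide the inverse. It consists of the opposite sideways crossing and the dotted maps $\Q_i\P_j \to \1$.

A \emph{2-representation} is a 2-functor from $\H$ to a graded, additive, idempotent complete $\k$-linear 2-category $\K$ of functors between categories $\D(n)$. It is \emph{integrable} if $\1_n = 0$ for $n \ll 0$. We fix an integrable 2-representation from now on.

\subsection{Two facts about crossings}

Let $\F = \P_j$. For a word $\X$ in the $\P$'s and $\Q$'s, let $c = c_\X: \F\X \to \X\F$ be the diagram in which $\F$ crosses every strand of $\X$.

\begin{lemma}\label{lem:slide}
If $\phi: \X \to \Y$ is a linear combination of diagrams built from dots, $s$, $\eta$ and $\ep$, then $c_\Y \circ \F\phi = \phi\F \circ c_\X$.
\end{lemma}
\begin{proof}
For dots and $s$ this is (H2). For $\eta$ and $\ep$, an isotopy moves the two crossings onto the upward leg of the cup or cap, where they cancel because $s^2=1$.
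\end{proof}

Downward crossings and the sideways crossings $\P_j\Q_i \to \Q_i\P_j$ are obtained by rotating $s$ with $\eta$ and $\ep$. So they may occur in $\phi$, and in particular so may $c$ itself.

When a vertex $i$ is fixed we abbreviate $\P = \P_i$ and $\Q = \Q_i$. Number the strands of $\P^d$ from the right and those of $\Q^d$ from the left, so that the first pair of strands in $\P^d\Q^d$ is the innermost one. Crossings give actions of $S_d$ on $\P^d$ and $\Q^d$. Let $g_k \in S_d$ move strand $d$ to position $k$, keeping the other strands in order. Then $g_1, \dots, g_d$ represent the cosets $S_d/S_{d-1}$, and $\sgn(g_k) = (-1)^{d-k}$.

\begin{lemma}\label{lem:mackey}
For $\F = \P_j$ there is an isomorphism
$$\F\Q^d \oplus \bigoplus_{k=1}^d W_{ij} \otimes \Q^{d-1} \longrightarrow \Q^d\F$$
given by $c$ on the first summand and by $f \mapsto g_k f \circ \Q^{d-1}\eta$ on the summand indexed by $k$.
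\end{lemma}
\begin{proof}
By (H3), $\Q^d\F \cong \Q^{d-1}\F\Q \oplus (W_{ij} \otimes \Q^{d-1})$. The second term is the summand $k=d$. Decompose the first term by induction on $d$. In the resulting summands with $k<d$, the upward leg of the cup crosses the last $\Q$. Moving this crossing to the downward leg gives the stated maps.
\end{proof}

\subsection{Spherical twists}

Let $\A$ be the category of finite sums of shifts of the $\P_j$, with matrices of dots as morphisms. It is a copy of the category of graded projective modules over the skew zig-zag algebra. For a complex $\F$ over $\A$, let $W_i(\F)$ be the complex of dots from $\P_i$ to $\F$, so that $W_i(\P_j) = W_{ij}$. Put
$$\tau_i \F := \Cone\big(W_i(\F) \otimes \P_i \to \F\big),$$
where the map is evaluation. Note that $\tau_i\P_j = \P_j$ if $\la i,j \ra = 0$.

\begin{lemma}\label{lem:twist}
The following hold over $\A$.
\begin{enumerate}
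\item The map $x \otimes 1 - 1 \otimes x: \P_i\la -2 \ra[1] \to \tau_i\P_i$ is a homotopy equivalence.
\item If $\la i,j \ra = -1$ then $\P_i\la -1 \ra[1] \simeq \tau_j\tau_i\P_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The evaluation map $W_{ii} \otimes \P_i \to \P_i$ is a split surjection with kernel embedded by $x \otimes 1 - 1 \otimes x$. This proves (1). For (2), we have $\tau_i\P_j = [\P_i\la -1 \ra \to \P_j]$, so $W_j(\tau_i\P_j) = [W_{ji}\la -1 \ra \to W_{jj}]$. By (H1) this differential is injective with image $\k x$. Thus the inclusion of $\k \cdot 1$ is a homotopy equivalence, and
\[\tau_j\tau_i\P_j \simeq \Cone(\P_j \to \tau_i\P_j) \simeq \P_i\la -1 \ra[1]. \qedhere\]
\end{proof}

\section{The braid complex}\label{sec:cpx}

\subsection{The complex $\T_i$ as a Koszul complex}\label{sec:koszul}

Fix $i$ and let $S_d$ act diagonally on $\P^d\Q^d$. Let $\sK_d$ be its \emph{sign part}, meaning the image of the idempotent $e_d = \frac{1}{d!}\sum_g \sgn(g) g$. Capping the innermost pair commutes with permutations of the other pairs, so it restricts to a map $\partial: \sK_d \to \sK_{d-1}$.

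The double cap $\P^2\Q^2 \to \1$ is invariant under the diagonal transposition, since one crossing slides over the caps and cancels the other. This transposition acts on $\sK_d$ by $-1$, so $\partial^2=0$. We obtain a complex
$$\T = \T_i := [\, \dots \to \sK_2 \to \sK_1 \to \sK_0 = \1 \,]$$
with $\sK_d$ in degree $-d$. By integrability $\T\1_n$ is bounded.

In \cite[Section 4.5]{CLS} the differential of (\ref{eq:intro}) is specified as follows. For $\mu \subset \l$ with $|\mu| = |\l|-1$, its component is a nonzero multiple of the inclusion followed by the cap,
\begin{equation}\label{eq:diff}
\P^{(\l)}\Q^{(\l^t)} \to \P^{(\mu)}\P\Q\Q^{(\mu^t)} \to \P^{(\mu)}\Q^{(\mu^t)},
\end{equation}
the multiples being chosen so as to give a complex. The other components are zero.

\begin{lemma}\label{lem:same}
The complex $\T$ has these terms and differentials.
\end{lemma}
\begin{proof}
Write $\P^d = \bigoplus_\l V_\l \otimes \P^{(\l)}$ and $\Q^d = \bigoplus_\l V_\l \otimes \Q^{(\l)}$, where the $V_\l$ are the irreducible $S_d$-modules. The sign representation occurs in $V_\l \otimes V_{\l'}$ only if $\l' = \l^t$, and then it is spanned by a nondegenerate tensor $\omega_\l$. This gives the terms. By the branching rule, $\omega_\l$ is a combination of the $\omega_\mu$ with $\mu \subset \l$, and nondegeneracy forces every coefficient to be nonzero. This gives the differentials.
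\end{proof}

The choice of multiples does not affect the complex up to isomorphism. This is part of the definition in \cite{CLS}, and for completeness we verify it in the appendix.

\subsection{A null homotopy}

Wrapping a new outer pair of strands around $\sK_{d-1}$ and antisymmetrizing defines
\begin{equation}\label{eq:w}
w := \sum_{k=1}^d (-1)^{k-1} g_k = (-1)^{d-1} d \, e_d : \ \P\sK_{d-1}\Q \longrightarrow \sK_d.
\end{equation}
Bending the outer $\Q$ upwards, we get a map of cohomological degree $-1$,
$$h := w\P \circ \P\T\eta : \ \P\T \longrightarrow \T\P.$$
By Lemma \ref{lem:slide}, the crossings $c$ also define chain maps $\P_j\T \to \T\P_j$.

\begin{lemma}\label{lem:homotopy}
We have $\partial h + h\partial = c: \P\T \to \T\P$.
\end{lemma}
\begin{proof}
For $k \ge 2$, applying $g_k$ and then the innermost cap is the same as applying that cap and then $g_{k-1}$. So all terms of $\partial w + w\partial$ cancel except $g_1$ followed by the cap. This term is an arc joining the two outer strands and crossing all the others. After attaching $\eta$, the arc straightens to $c$.
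\end{proof}

\section{The intertwiner}

Let $\F,\F'$ be complexes over $\A$ and let $\Phi$ be a family of complexes $\Phi\1_n$ from $n$ to $n$. A chain map $\alpha: \F'\Phi \to \Phi\F$ can be iterated to give $\alpha_d: \F'^d\Phi \to \Phi\F^d$. We call $\alpha$ an \emph{intertwiner} if it is a homotopy equivalence and
$$\Phi s \circ \alpha_2 = \alpha_2 \circ s\Phi$$
as chain maps. In this case every $\alpha_d$ is $S_d$-equivariant.

Intertwiners $\F''\Phi \to \Phi\F'$ and $\F'\Psi \to \Psi\F$ compose to an intertwiner $\F''\Phi\Psi \to \Phi\Psi\F$. By (H2), any homotopy equivalence $\F' \to \F$ over $\A$ is an intertwiner with $\Phi = \1$.

\begin{prop}\label{prop:key}
For every complex $\F$ over $\A$ there is an isomorphism of complexes $\alpha_\F: (\tau_i\F)\T_i \to \T_i\F$ which is an intertwiner.
\end{prop}
\begin{proof}
We drop the index $i$. First let $\F = \P_j$. Ignoring differentials,
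$$(\tau\F)\T = \F\T \oplus \big(W(\F) \otimes \P[1]\T\big).$$
Define $\alpha_\F$ to be $c$ on the first summand and $f \mapsto \T f \circ h$ on the second. By Lemma \ref{lem:homotopy}, $\T f \circ h$ is a null homotopy of $\T f \circ c = c \circ f\T$. Hence $\alpha_\F$ is a chain map. It is natural with respect to dots, so it extends to complexes over $\A$ by totalization. It is therefore enough to check, for $\F = \P_j$ and $\G = \P_l$, that $\alpha_\F$ is an isomorphism and that
\begin{equation}\label{eq:cross}
\T s \circ \alpha_\F\G \circ (\tau\F)\alpha_\G = \alpha_\G\F \circ (\tau\G)\alpha_\F \circ s\T
\end{equation}
as maps $(\tau\F)(\tau\G)\T \to \T\G\F$.

\smallskip
{\bf The map $\alpha_\F$ is an isomorphism.} Compose Lemma \ref{lem:mackey} with $\P^d$ on the left. Since $c: \F\P^d \to \P^d\F$ is invertible, as is each $g_k$ on $\P^d$, we get
$$\P^d\Q^d\F \cong \F\P^d\Q^d \oplus \bigoplus_{k=1}^d g_k \mathsf{M}, \qquad \mathsf{M} = W(\F) \otimes \P\P^{d-1}\Q^{d-1},$$
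where now $g_k$ acts diagonally. The first summand is embedded $S_d$-equivariantly, by Lemma \ref{lem:slide}, and its sign part is $\F\sK_d$. The summand $\mathsf{M}$ is embedded $S_{d-1}$-equivariantly, so $\bigoplus_k g_k\mathsf{M}$ is induced from it. The sign part of this induced object is the sign part $W(\F) \otimes \P\sK_{d-1}$ of $\mathsf{M}$, embedded by $\sum_k (-1)^{k-1}g_k$. Thus
$$\F\sK_d \oplus \big(W(\F) \otimes \P\sK_{d-1}\big) \cong \sK_d\F,$$
and this isomorphism is the component of $\alpha_\F$ in degree $-d$.

\smallskip
{\bf Proof of (\ref{eq:cross}).} On the summand $\F(\tau\G)\T$, the equation says that the strand $\F$ slides across the diagram $\alpha_\G$. This is Lemma \ref{lem:slide}. Exchanging $\F$ and $\G$ and using $s^2=1$ gives the equation on $(\tau\F)\G\T$.

There remains the summand $W(\F) \otimes W(\G) \otimes \P[1]\P[1]\T$. The dots slide through $s$, and the crossing on $\P[1]\P[1]$ is $-s$. So we must show that
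$$h\P \circ \P h: \ \P^2\sK_{d-2} \to \sK_d\P^2$$
anticommutes with $s$. By (\ref{eq:w}), this map inserts two nested cups on the right, landing in $\P^2\sK_{d-2}\Q^2\P^2$, and then applies a multiple of $e_d$. A crossing of the right hand $\P^2$ slides around the cups to a crossing of $\Q^2$. Below $e_d$, this equals minus the crossing of the left hand $\P^2$, as required.
\end{proof}

\section{The braid relations}

\subsection{Mates}

Let $\P$ and $\P'$ be shifts of two of the generators $\P_j$, with right adjoints $\Q$ and $\Q'$. By adjunction, a chain map $\alpha: \P'\Phi \to \Phi\P$ corresponds to chain maps $\theta: \P'\Phi\Q \to \Phi$ and $\beta: \Phi\Q \to \Q'\Phi$, where
\begin{equation}\label{eq:mate}
\theta = \Phi\ep \circ \alpha\Q = \ep\Phi \circ \P'\beta.
\end{equation}
We call $\beta$ the \emph{mate} of $\alpha$.

\begin{lemma}\label{lem:mate}
Suppose that $\alpha$ is a homotopy equivalence and $\Phi\1_{n-1}$ is invertible. Then $\beta\1_n$ is a homotopy equivalence if and only if
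$$\Phi: \Hom(\P\Y,\1_n) \to \Hom(\Phi\P\Y,\Phi\1_n)$$
is bijective for all complexes $\Y$ from $n$ to $n-1$.
\end{lemma}
\begin{proof}
Using $\alpha$ and the adjunctions, (\ref{eq:mate}) identifies this map with
$$\Hom(\Y,\Q\1_n) \xrightarrow{\ \Phi\ } \Hom(\Phi\Y,\Phi\Q\1_n) \xrightarrow{\ \beta\ } \Hom(\Phi\Y,\Q'\Phi\1_n).$$
The first arrow is bijective, and every complex from $n$ to $n-1$ is equivalent to some $\Phi\Y$. Now apply the Yoneda lemma.
\end{proof}

\subsection{Invertibility}

Fix $i$, and let $\P = \P_i$ and $\P' = \P\la -2 \ra[1]$.

\begin{lemma}\label{lem:mirror}
There is a homotopy equivalence $\alpha: \P'\T \to \T\P$ whose mate is also a homotopy equivalence.
\end{lemma}
\begin{proof}
Take $\alpha$ to be the composite of the equivalences in Lemma \ref{lem:twist}(1) and Proposition \ref{prop:key}. Suppressing shifts, $\alpha = \T x \circ h - h \circ x\T$. Sliding the first dot around the cup shows that
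$$\alpha = \theta\P \circ \P\T\eta, \qquad \text{where} \quad \theta = w \circ (\P\T x - x\T\Q).$$
Up to sign, its mate is $\beta = \Q\theta \circ \eta\T\Q$.

Consider the operation on diagrams of colour $i$ which reflects them in a vertical line and reverses all orientations. It reverses horizontal composition and exchanges $\P$ with $\Q$. It preserves $\eta$, $\ep$ and the sideways crossing, and therefore also (H1)--(H3) for this colour. It fixes $\T$ and $w$ and sends $\theta$ to $-\theta$, so it takes $\alpha$ to $\pm\beta$. Our proof that $\alpha$ is a homotopy equivalence used only isotopy and (H1)--(H3) for the colour $i$. Its reflection proves the same for $\beta$.
\end{proof}

\begin{prop}\label{prop:inv}
Each $\T_i\1_n$ is invertible up to homotopy.
\end{prop}
\begin{proof}
This is trivial for $n \ll 0$, so we may assume that $\T\1_{n-1}$ is invertible. The right adjoint of $\P^d\Q^d$ is a shift of $\P^d\Q^d$. Taking right adjoints of the terms of $\T\1_n$ therefore gives a complex $\R$ which is right adjoint to it. We must show that
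$$\C := \Cone(\1_n \to \R\T) \quad \text{and} \quad \C' := \Cone(\T\R \to \1_n)$$
are contractible.

Both $\R\T$ and $\T\R$ contain the term $\1_n\1_n$, on which the unit and counit are the identity. Every other term is a summand of a 1-morphism of the form $\P\Y$. Cancelling the identity component of the differential (Gaussian elimination), we may replace $\C$ and $\C'$ by bounded complexes of such summands. It thus suffices to prove that
$$\Hom(\P\Y,\C) = 0 = \Hom(\P\Y,\C')$$
for all complexes $\Y$ from $n$ to $n-1$, since then $\Hom(\C,\C) = 0 = \Hom(\C',\C')$.

By Lemmas \ref{lem:mate} and \ref{lem:mirror}, the unit induces a bijection from $\Hom(\P\Y,\1_n)$ to $\Hom(\T\P\Y,\T\1_n) = \Hom(\P\Y,\R\T)$. This gives the first vanishing, so $\C \simeq 0$. The triangle identity now shows that $\R\C' \simeq 0$, and hence
$$\Hom(\P'\T\Y,\C') \cong \Hom(\T\P\Y,\C') \cong \Hom(\P\Y,\R\C') = 0.$$
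Since $\T\1_{n-1}$ is invertible, this is the second vanishing.
\end{proof}

\subsection{Conjugation}

\begin{prop}\label{prop:conj}
Suppose that every $\Phi\1_n$ is invertible and that there is an intertwiner $\alpha: \P'\Phi \to \Phi\P_j$, where $\P'$ is a shift of $\P_l$. Then $\T_l\Phi \simeq \Phi\T_j$.
\end{prop}
\begin{proof}
Write $\P = \P_j$ and $\P' = L \otimes \P_l$, where $L$ is a bigraded line, so that $\Q' = L^* \otimes \Q_l$. The lines cancel in $\P'^d\Q'^d$, compatibly with caps, and a transposition acts on $L^{\otimes d}$ and $(L^*)^{\otimes d}$ by the same sign. So the construction of Section \ref{sec:koszul}, applied to $\P'$, again gives $\T_l$.

By Lemma \ref{lem:mate}, the mate $\beta$ is a homotopy equivalence. Its iterate $\beta_d: \Phi\Q^d \to \Q'^d\Phi$ is the mate of $\alpha_d$, so it is $S_d$-equivariant. We thus have equivariant homotopy equivalences
\begin{equation}\label{eq:roof}
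\Phi\P^d\Q^d \xleftarrow{\ \alpha_d\Q^d\ } \P'^d\Phi\Q^d \xrightarrow{\ \P'^d\beta_d\ } \P'^d\Q'^d\Phi.
\end{equation}
Let $\Theta_d$ be the sign part of the middle complex. Applying $\theta$ to the innermost factor $\P'\Phi\Q$ gives a chain map $\Theta_d \to \Theta_{d-1}$. Two successive applications of $\theta$ amount to $\alpha_2$ followed by the double cap. This is invariant under the diagonal transposition, so the $\Theta_d$ form a double complex. Let $\Theta$ be its total complex.

By (\ref{eq:mate}), both arrows in (\ref{eq:roof}) carry $\theta$ to the innermost cap. Their sign parts therefore define chain maps
$$\Phi\T_j \longleftarrow \Theta \longrightarrow \T_l\Phi.$$
For each $d$, the component of either map is a direct summand of a homotopy equivalence, so its cone is contractible. On $\1_n$ only finitely many $d$ occur. The cones of the two total maps are then finite iterated extensions of contractible complexes, and so they are contractible.
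\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The complexes $\T_i\1_n$ are invertible by Proposition \ref{prop:inv}. If $\la i,j \ra = 0$ then $\tau_i\P_j = \P_j$, so Proposition \ref{prop:key} gives an intertwiner $\P_j\T_i \to \T_i\P_j$. By Proposition \ref{prop:conj}, $\T_j\T_i \simeq \T_i\T_j$.

If $\la i,j \ra = -1$ then Lemma \ref{lem:twist}(2) and two applications of Proposition \ref{prop:key} give an intertwiner
$$\P_i\la -1 \ra[1]\,\T_j\T_i \to (\tau_j\tau_i\P_j)\T_j\T_i \to \T_j(\tau_i\P_j)\T_i \to \T_j\T_i\P_j.$$
Proposition \ref{prop:conj} with $\Phi = \T_j\T_i$ yields $\T_i\T_j\T_i \simeq \T_j\T_i\T_j$.

Finally, bounded complexes of functors act on $\Kom(\D(n))$ by taking total complexes, and homotopy equivalent complexes give isomorphic functors. \qed

\section{Some remarks}

\subsection{Hypotheses}
The definition of a 2-representation in \cite{CLS} also asks that spaces of 2-morphisms be finite dimensional and that $\Hom(\1_n,\1_n\la \ell \ra)$ be zero for $\ell<0$ and one-dimensional for $\ell=0$. We have used neither condition, so Theorem \ref{thm:main} holds without them.

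\subsection{The conjectural intertwiner}
The complex $\tau_i\P_j$ is the one denoted $\sigma_i(\P_j)$ in \cite[Section 7.1]{CLS}. Iterating Proposition \ref{prop:key} therefore proves the relation $\sigma_i(\X)\T_i \cong \T_i\X$ conjectured in \cite[Section 8.2]{CLS} when $\X$ is a product of $\P_j$'s and the 2-representation is integrable.

\appendix

\section{The scalars in the differential}

Here we check that the description (\ref{eq:diff}) is unambiguous. Nothing above depends on this. Let $\partial_{\l\mu}$ denote the components of the differential of $\T\1_n$.

\begin{prop}
If $a_{\l\mu} \in \k^\times$ and the maps $a_{\l\mu}\partial_{\l\mu}$ again form a differential, then the resulting complex is isomorphic to $\T\1_n$.
\end{prop}
\begin{proof}
Only those $\l$ with $\1_{n-|\l|} \ne 0$ contribute. By (H3), this condition is preserved by removing boxes. Take such a $\l \vdash d$, and suppose that $\l \setminus \nu$ consists of two boxes in different rows and columns. Let $\mu,\mu'$ be the two intermediate partitions.

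It suffices to show that $\partial_{\mu\nu}\partial_{\l\mu} \ne 0$. Indeed, both differentials square to zero, so it then follows that $a_{\l\mu}a_{\mu\nu} = a_{\l\mu'}a_{\mu'\nu}$. Any two maximal chains from $\l$ to $\emptyset$ are related by such exchanges of $\mu$ and $\mu'$. The product of the $a$'s along a chain thus depends only on $\l$, and rescaling each term by this product gives the isomorphism.

Choose a standard tableau of shape $\l$ whose chain of shapes ends in $\nu \subset \mu \subset \l$. Let $p,p' \in \k[S_d]$ be the idempotents attached to it and to its transpose in Young's seminormal form, with the two largest entries assigned to the two innermost strands. Let $s \in S_2$ exchange these strands. As the two entries lie in different rows and columns, the seminormal basis vector is not an eigenvector of $s$. So $p$ and $sp$ are linearly independent.

The map $\partial_{\mu\nu}\partial_{\l\mu}$ is a nonzero multiple of the double cap restricted to the image of $p \otimes p'$ in $\P^d\Q^d\1_n$. Write $\eta_a: \1 \to \Q^a\P^a$ for $a$ nested cups. Bending the $d$ incoming $\Q$'s upwards turns our map into
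$$\P^d \xrightarrow{\ p\ } \P^{d-2}\P^2 \xrightarrow{\ \eta_{d-2}\ } \P^{d-2}\Q^{d-2}\P^d \xrightarrow{\ \bar p'\ } \P^{d-2}\Q^{d-2}\P^d$$
on $\1_{n-d}$. Here $\bar p'$ is the image of $p'$ under $g \mapsto g^{-1}$, acting on the last factor. Expand $\bar p' = \sum_g g b_g$, where $g$ runs over representatives of $S_d/S_2$ and $b_g \in \k[S_2]$.

Iterating the reflection of Lemma \ref{lem:mackey} shows that the maps
$$\Q^a g \circ \eta_a\P^{d-a}: \P^{d-a} \to \Q^a\P^d, \qquad g \in S_d/S_{d-a},$$
together form a split monomorphism. The case $a=d$ shows that $\k[S_d]$ acts faithfully on $\P^d\1_{n-d}$. The case $a=d-2$ then shows that our map can vanish only if $b_g p = 0$ for every $g$. This would force every $b_g$ to be zero, contradicting $p' \ne 0$.
\end{proof}

\begin{thebibliography}{CEFN}

\bibitem[A]{A} R. Anno, Spherical functors, arXiv:0711.4409.

\bibitem[CEFN]{CEFN} T. Church, J. Ellenberg, B. Farb and R. Nagpal, FI-modules over Noetherian rings, \emph{Geom. Topol.} 18 (2014), 2951--2984.

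\bibitem[CK]{CK} S. Cautis and J. Kamnitzer, Braiding via geometric Lie algebra actions, \emph{Compositio Math.} 148 (2012), 464--506.

\bibitem[CL1]{CL1} S. Cautis and A. Licata, Heisenberg categorification and Hilbert schemes, \emph{Duke Math. J.} 161 (2012), 2469--2547.

\bibitem[CL2]{CL2} S. Cautis and A. Licata, Vertex operators and 2-representations of quantum affine algebras, arXiv:1112.6189.

\bibitem[CLS]{CLS} S. Cautis, A. Licata and J. Sussan, Braid group actions via categorified Heisenberg complexes, \emph{Compositio Math.} 150 (2014), 105--142. Section numbers refer to arXiv:1207.5245.

\bibitem[CR]{CR} J. Chuang and R. Rouquier, Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification, \emph{Ann. of Math.} 167 (2008), 245--298.

\bibitem[CS]{CS} S. Cautis and J. Sussan, On a categorical Boson-Fermion correspondence, arXiv:1403.6019.

\bibitem[Ga]{Ga} W. L. Gan, A long exact sequence for homology of FI-modules, arXiv:1602.08873.

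\bibitem[GKL]{GKL} \'A. Gyenge, C. Koppensteiner and T. Logvinenko, The Heisenberg category of a category, arXiv:2105.13334.

\bibitem[Go]{Go} N. Gonz\'alez, Categorical Bernstein operators and the Boson-Fermion correspondence, arXiv:1808.01235.

\bibitem[HK]{HK} R. S. Huerfano and M. Khovanov, A category for the adjoint representation, \emph{J. Algebra} 246 (2001), 514--542.

\bibitem[KS]{KS} M. Khovanov and P. Seidel, Quivers, Floer cohomology, and braid group actions, \emph{J. Amer. Math. Soc.} 15 (2002), 203--271.

\bibitem[ST]{ST} P. Seidel and R. Thomas, Braid group actions on derived categories of coherent sheaves, \emph{Duke Math. J.} 108 (2001), 37--108.

\end{thebibliography}

\end{document}
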